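\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\eps{{\varepsilon}}
\def\om{\omega}
\def\si{\sigma}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{H1}{Assumption ($H1$)}
\newtheorem*{H2}{Assumption ($H2$)}
\newtheorem*{H3}{Assumption ($H3$)}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Iterates of the Boltzmann scattering operator]{Iterates of the
scattering operator for the Boltzmann equation}
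\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that near any global Maxwellian, the scattering operator of the
cutoff Boltzmann equation in the whole space can be iterated indefinitely,
and that the iterates of a state converge to the global Maxwellian with the
same conserved quantities. There is no restriction on the mass or on the
rotation of the Maxwellian, and hard spheres are included. The rate is
algebraic, and we find its optimal exponent, which depends on the rotation
only. We then discuss the entropy, the invariants of the scattering
operator, and the case of large data.
\end{abstract}
\subjclass[2020]{Primary: 35Q20. Secondary: 35B40; 35P25; 82C40}
\keywords{Boltzmann equation; global Maxwellian; scattering operator;
H theorem}
\maketitle

\section{Introduction}
\label{sec:intro}

A gas of finite mass released in the whole space need not reach
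equilibrium, because dispersion may switch the collisions off first. This
mechanism gives global solutions of the Boltzmann equation near the vacuum
\cite{IS}, and near the explicit solutions known as global Maxwellians
\cite{AG,Goudon,Toscani}. C.~Bardos, I.~Gamba, F.~Golse and
C.~D.~Levermore \cite{BGGL} turned it into a scattering theory near global
Maxwellians of small mass. They asked whether a solution converges to the
state of maximal entropy allowed by the conservation laws, and showed that
the answer is negative: the scattering operator $S$ is locally one-to-one.
Yet $S$ preserves the conserved quantities and decreases Boltzmann's $H$
function. This raises the question whether the equilibrium is reached by
the \emph{iterates} $S^n$. We do not claim this question as ours: it belongs
to the program of \cite{BGGL}, whose open problems are discussed in
\cite{Golse}. To our knowledge it has remained unanswered, and it was not
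known in general that the iterates exist. In this paper, we answer it
positively in a neighborhood of every global Maxwellian, and we determine
the rate of convergence.
\smallbreak

Let us first recall how $S$ is defined. For $d\ge 2$, the Boltzmann equation
reads
\begin{equation}\label{eq:B}
\d_tF+v\cdot\nabla_xF=Q(F,F),\qquad (t,x,v)\in\R\times\R^d\times\R^d,
\end{equation}
where, with $w_1=(w\cdot\om)\om$ and $w_2=w-w_1$,
\begin{equation*}
Q(F,F)(v)=\int_{\R^d}\int_{{\mathbb S}^{d-1}}
\big(F(v+w_1)F(v+w_2)-F(v)F(v+w)\big)\,b(w,\om)\,d\om\,dw .
\end{equation*}
We assume throughout that
\begin{equation*}
b(w,\om)=|w|^\beta\,\hat b\Big(\frac{|w\cdot\om|}{|w|}\Big),
\qquad 1-d<\beta\le1,
\end{equation*}
and that the angular factor is integrable on the sphere and positive almost
everywhere. This is the range of $\beta$ for which $S$ is constructed in
\cite{BGGL}. It contains the hard sphere kernel $|w\cdot\om|$. We write
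$z=(x,v)$, and we call $f(t,z)=F(t,x+tv,v)$ the profile of $F$. Solutions
are understood in the mild sense: the equation holds after integration along
almost every characteristic.

\begin{definition}\label{def:S}
We write $f_+=Sf_-$ if \eqref{eq:B} has a solution, defined for all
$t\in\R$, whose profile satisfies $|f(t,z)|\le Ce^{-\kappa|z|^2}$ for some
$C,\kappa>0$, and $f(t)\to f_\pm$ in $L^1(\R^{2d})$ as $t\to\pm\infty$.
\end{definition}

There is at most one such solution for a given $f_-$
(Lemma~\ref{lem:unique}), so this operator extends that of \cite{BGGL}.
Denote by $\I$ the vector space spanned by
\begin{equation*}
1,\quad x_i,\quad v_i,\quad |x|^2,\quad |v|^2,\quad x\cdot v,\quad
x_iv_j-x_jv_i\qquad(1\le i,j\le d).
\end{equation*}
The moments $\int f\psi\,dz$, $\psi\in\I$, are conserved by \eqref{eq:B},
hence by $S$. A \emph{global Maxwellian} is an integrable function
$M=e^\psi$ with $\psi\in\I$. It is the profile of a solution without net
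collisions, so $SM=M$; see \cite{Levermore} and \cite[Theorem~A]{BGGL}. The
quadratic part of $-\log M$ has the form
\begin{equation*}
\frac12\big(a_1|x|^2+2a_2\,x\cdot v+a_3|v|^2\big)+v\cdot Bx,
\end{equation*}
with $B$ skew-symmetric. We measure the rotation of $M$ by
\begin{equation*}
\Omega(M)=\frac{\|B\|}{\sqrt{a_1a_3-a_2^2}}\in[0,1),
\end{equation*}
where $\|B\|$ is the operator norm. Finally, $M_f$ stands for the global
Maxwellian with the same moments as $f$. It is unique, since two candidates
satisfy $\int(M-M')(\log M-\log M')\,dz=0$. Our results are as follows.

\begin{theorem}\label{theo:main}
Let $M$ be a global Maxwellian, and let
\begin{equation*}
0<r<\frac{2}{1+\Omega(M)}.
\end{equation*}
There exist $\gamma\in(0,1)$ and $\eps_0,\kappa,C>0$ with the following
property. If $|f-M|\le\eps M^\gamma$ with $\eps\le\eps_0$, then $M_f$
exists, $S^nf$ is defined for all $n\in\N$, and almost everywhere,
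\begin{equation*}
|S^nf(z)-M_f(z)|\le C\eps\,(1+n)^{-r}e^{-\kappa|z|^2}.
\end{equation*}
If $f\ge0$, then $S^nf\ge0$ for all $n$.
\end{theorem}

Since $\gamma<1$, this covers a neighborhood of $M$ for the norm
$\|f/M\|_{L^\infty}$ used in \cite{BGGL}. The exponent cannot be improved,
even in such a neighborhood.

\begin{theorem}\label{theo:lower}
Let $f\ge0$ be as in Theorem~\ref{theo:main}, and assume that
$f\ge(1+\alpha)M_f$ outside a compact set, for some $\alpha>0$. Then for
every $r'>2/(1+\Omega(M_f))$ and all large $n$,
\begin{equation*}
\|S^nf-M_f\|_{L^1}\ge n^{-r'}.
\end{equation*}
For every $\eps>0$, there is such an $f$ with $|f-M|\le\eps M$ and $M_f=M$.
\end{theorem}

The radius $\eps_0$ comes from a compactness argument and is not explicit.
In particular we do not claim that it reaches the explicit radius of
\cite{BGGL}. Far from the Maxwellians we only obtain a conditional result,
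Proposition~\ref{prop:large}. Note also that the iterates may leave every
ball of the space used in \cite{BGGL}, however close $f$ is to $M$
(\S\ref{sec:norm}).
\smallbreak

The closest earlier works concern gases in a confining potential. Linear
equations with a nondegenerate collision rate are treated in \cite{CDHMMS}.
When the collision rate decays with the density, relaxation becomes
algebraic. This was shown by C.~Cao, L.-B.~He and J.~Ji \cite{CHJ} for the
nonlinear Landau equation in a harmonic trap, and in \cite{HJL} for the
linearized Boltzmann equation in anharmonic traps. The nonlinear stability
of the time-periodic Maxwellians of the Boltzmann equation is the subject of
\cite{Trap}. We shall see that iterating $S$ amounts to solving the
Boltzmann equation in a harmonic trap, with the collision operator
multiplied by $|\sin s|^{d+\beta-2}$, where $s$ is the new time. For the
single value $\beta=2-d$ this is the usual trapped equation, and for that
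value we make no claim of priority over \cite{Trap}. For every other
$\beta$, the equation is not autonomous, and the factor vanishes or blows up
once in each period.

Several of our tools are borrowed. The change of time variable is the lens
transform \cite{Niederer}; see \cite{BV} for projective invariance in kinetic
theory. The smallness of the gain term at large velocities goes back to
H.~Grad \cite{Grad}. Iterating Duhamel's formula twice to gain compactness
is an idea of I.~Vidav \cite{Vidav}, which was combined with $L^2$
dissipation and arguments by contradiction by Y.~Guo \cite{Guo}.

\subsubsection*{Notation} We set $\<z\>=(1+|z|^2)^{1/2}$. The symbols
$\lesssim$ and $\sim$ denote one-sided and two-sided bounds, with constants
that may depend on the kernel, on the exponents, and on the set $\K$ of
\S\ref{sec:prelim}. These constants never depend on $z$, $s$ or $n$.

\section{An abstract decay result}
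\label{sec:abstract}

In \S\ref{sec:setting}, we write the iteration of $S$ as one evolution
equation with periodic coefficients, and explain where the exponent comes
from. In \S\ref{sec:lemma}, we isolate three properties of a map which imply
that its iterates decay.

\subsection{Reformulation of the problem}
\label{sec:setting}

For $s\in\R$ and $w\in\R^d$, let $e_sw=(w\cos s,w\sin s)\in\R^{2d}$, and set
\begin{equation*}
z_*=z+e_sw,\qquad z_1=z+e_sw_1,\qquad z_2=z+e_sw_2 .
\end{equation*}
We have $F(t,x+tv,v+w)=f(t,x-tw,v+w)$. Put $t=-\cot s$, $0<s<\pi$, so that
$(-tw,w)=e_sw/\sin s$. After rescaling $w$, equation \eqref{eq:B} becomes
\begin{equation}\label{eq:lens}
\d_sf(z)=a(s)\iint\big(f(z_1)f(z_2)-f(z)f(z_*)\big)\,b(w,\om)\,d\om\,dw,
\end{equation}
where $a(s)=|\sin s|^{d+\beta-2}$ is locally integrable because
$\beta>1-d$. The change $w\mapsto-w$ shows that \eqref{eq:lens} is
$\pi$-periodic in $s$. Therefore, if \eqref{eq:lens} is solved for $s\ge0$
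with a Gaussian bound, then $f(n\pi)=S^nf(0)$.

Introduce the orthogonal coordinates
\begin{equation*}
y=x\sin s-v\cos s,\qquad p=x\cos s+v\sin s .
\end{equation*}
Adding $e_sw$ to $z$ leaves $y$ fixed and changes $p$ into $p+w$. The
integral in \eqref{eq:lens} is thus the operator $Q$ acting on $p$, with its
usual symmetries. The left hand side becomes
$\d_s+p\cdot\nabla_y-y\cdot\nabla_p$, which is transport in a harmonic trap.

Call a global Maxwellian \emph{normalized} if
\begin{equation*}
M=me^{-q},\qquad q(z)=\frac12\big(|x|^2+|v|^2\big)+v\cdot Bx,
\end{equation*}
in which case $\Omega(M)=\|B\|$. Since $v\cdot Bx=p\cdot By$, we have
\begin{equation}\label{eq:split}
q=\frac12|c_s|^2+\phi_s,\qquad c_s(z)=p+By,\qquad
\phi_s(z)=\frac12\big(|y|^2-|By|^2\big).
\end{equation}
Write $f=M(1+h)$, and $d\mu=a(s)M(z_*)b(w,\om)\,d\om\,dw$. Using
\begin{equation}\label{eq:inv}
\psi(z_1)+\psi(z_2)=\psi(z)+\psi(z_*),\qquad\psi\in\I,
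\end{equation}
with $\psi=q$, we find
\begin{equation}\label{eq:h}
\d_sh+\nu_sh=K_sh+\Gamma_s(h,h),
\end{equation}
where $\nu_s(z)=\int d\mu$, and
\begin{align*}
K_sh(z)&=\int\big(h(z_1)+h(z_2)-h(z_*)\big)\,d\mu,\\
\Gamma_s(g,h)(z)&=\int\big(g(z_1)h(z_2)-g(z)h(z_*)\big)\,d\mu .
\end{align*}
The mean number of collisions of the particle $z$ in one period is
\begin{equation*}
N(z)=\int_0^\pi\nu_s(z)\,ds .
\end{equation*}

\begin{example}
Let $B=0$, $x\perp v$ and $|x|=|v|$. In the trap, this particle moves on a
circle, and $\phi_s=q/2$ for all $s$. Up to a power of $|z|$, $N$ is of
order $e^{-q/2}$. After $n$ periods, the particle has most likely not
collided if $e^{-q}\ll n^{-2}$. This suggests the rate $n^{-2}$.
\end{example}

Thus there is no spectral gap, and decay can only be obtained by losing
Gaussian weights. But with a weight $e^{\si q}$ on $h$, the quadratic term
exceeds the damping by the unbounded factor $e^{\si\phi_s}$. The next lemma
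shows that the decay gained outweighs this loss, provided that $N$ decays
more slowly than $M$.

\subsection{A decay lemma}
\label{sec:lemma}

In this paragraph, $q\ge0$ and $N>0$ are two functions on an arbitrary set,
and
\begin{equation*}
\|h\|_\si=\sup e^{-\si q}|h| .
\end{equation*}
Let $V$ be a vector space of functions on that set, and $T$ a map from a
subset of $V$ to $V$. We make three assumptions.

\begin{H1}
There exists $\lambda>1$ such that $e^{-q/\lambda}\lesssim N\lesssim1$.
\end{H1}

\begin{H2}
For $0<\si<\theta<1$, there are $\eps,C>0$ and a bounded function $\eta$ on
$[0,\infty)$, tending to $0$ at infinity, such that if $h\in V$ and
$\|h\|_\si\le\eps$, then $Th$ is defined and
\begin{equation*}
|Th|\le e^{-N}|h|+e^{\si q}\big(\eta(q)N\|h\|_\si
+CN^{1-\theta}\|h\|_\si^2\big).
\end{equation*}
\end{H2}

\begin{H3}
For $0<\si<1$ and $\delta,R>0$, there are $n_0\ge1$ and $\eps>0$ such that
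\begin{equation*}
\sup_{q\le R}|T^{n_0}h|\le\delta\max_{0\le j<n_0}\|T^jh\|_\si ,
\end{equation*}
whenever the maximum is defined and does not exceed $\eps$.
\end{H3}

\begin{lemma}\label{lem:abstract}
Assume $(H1)$--$(H3)$. Let $1<r<\lambda$, and let $\si_0>0$ be so small that
\begin{equation*}
\si_1:=\si_0+\frac1{4\lambda}<\frac14,\qquad
\si_2:=\si_0+\frac r\lambda<1 .
\end{equation*}
If $h\in V$ and $\eps=\|h\|_{\si_0}$ is small enough, then $h_n=T^nh$ is
defined for all $n$, and
\begin{equation}\label{eq:decay}
\|h_n\|_{\si_1}\lesssim\eps(1+n)^{-1/4},\qquad
\|h_n\|_{\si_2}\lesssim\eps(1+n)^{-r}.
\end{equation}
The constants and the smallness condition depend only on $r$, $\si_0$, and
the quantities in $(H1)$--$(H3)$.
\end{lemma}

\begin{proof}
We begin with three elementary bounds, valid for $n\ge1$. By $(H1)$, for
$k\ge0$,
\begin{equation}\label{eq:e1}
e^{-nN/2}\lesssim(nN)^{-k}\lesssim(1+n)^{-k}e^{kq/\lambda}.
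\end{equation}
Splitting the sum at $j=n/2$ and using $N\lesssim1$, we get for
$0\le k\le1/2$,
\begin{equation}\label{eq:e2}
\sum_{j=0}^{n-1}e^{-(n-1-j)N}(1+j)^{-k}\lesssim(1+n)^{-k}\min(n,N^{-1}).
\end{equation}
Finally, for $0\le\theta\le1$,
\begin{equation}\label{eq:e3}
N^{1-\theta}\min(n,N^{-1})\le n^\theta .
\end{equation}
Note also that $(H2)$ gives $\|Th\|_\si\le C_1\|h\|_\si$ for small $h$.
\smallbreak

We prove $\|h_n\|_{\si_1}\le A\eps(1+n)^{-1/4}$ by induction, for a constant
$A$ to be fixed. Use $(H2)$ with $\si=\si_1$ and $\theta=1/4$. Given
$\delta>0$, choose $R$ such that $\eta\le\delta$ on $[R,\infty)$, and take
$n_0$ from $(H3)$. For $n\le2n_0$, the claim follows from
$\|h_n\|_{\si_1}\le C_1^n\eps$ if $A$ is large and $\eps$ is small.

Let $n>2n_0$, and suppose that the claim holds for $j<n$. Then $h_n$ is
defined if $A\eps$ is small. On $\{q\ge R\}$, iterating $(H2)$ gives
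\begin{equation*}
|h_n|\le e^{-nN}|h|+e^{\si_1q}\sum_{j=0}^{n-1}e^{-(n-1-j)N}
\Big(\frac{\delta NA\eps}{(1+j)^{1/4}}
+\frac{CN^{3/4}A^2\eps^2}{(1+j)^{1/2}}\Big).
\end{equation*}
By \eqref{eq:e1} with $k=1/4$, \eqref{eq:e2} and \eqref{eq:e3},
\begin{equation*}
e^{-\si_1q}|h_n|\le C_2\big(1+\delta A+A^2\eps\big)\eps(1+n)^{-1/4},
\end{equation*}
where $C_2$ does not depend on $\delta$, $A$ or $\eps$. On $\{q\le R\}$, we
apply $(H3)$ to $h_{n-n_0}$ and obtain
$|h_n|\le2\delta A\eps(1+n)^{-1/4}$. The induction closes if we choose first
$\delta$ small, then $A$ large, and then $\eps$ small.
\smallbreak

We prove $\|h_n\|_{\si_2}\le A\eps(1+n)^{-r}$ in the same way, with
$\si=\si_2$, any $\theta\in(\si_2,1)$, and new values of $\delta,R,n_0,A$.
The only change is that on $\{q\ge R\}$, we iterate $(H2)$ from the index
$\ell=\lfloor n/2\rfloor$. By \eqref{eq:e2} with $k=0$ and \eqref{eq:e3},
\begin{equation*}
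e^{-\si_2q}|h_n|\lesssim e^{-nN/2}e^{(\si_1-\si_2)q}\|h_\ell\|_{\si_1}
+\delta A\eps(1+n)^{-r}+A^2\eps^2(1+n)^{\theta-2r}.
\end{equation*}
The first term is $\lesssim\eps(1+n)^{-r}$, by the estimate already proved
and \eqref{eq:e1} with $k=r-1/4=\lambda(\si_2-\si_1)$. In the last term,
$\theta-2r<-r$. On $\{q\le R\}$, $(H3)$ gives
$|h_n|\le2^r\delta A\eps(1+n)^{-r}$ for $n>2n_0$. We conclude by choosing
$\delta$, $A$ and $\eps$ in this order.
\end{proof}

\section{Application to the Boltzmann equation}
\label{sec:application}

\subsection{Preliminaries}
\label{sec:prelim}

We first check that Definition~\ref{def:S} is unambiguous.

\begin{lemma}\label{lem:unique}
A solution of \eqref{eq:lens} on $[0,\pi]$ with a Gaussian bound is
determined by $f(0)$. It is nonnegative if $f(0)\ge0$. Its moments are
constant.
\end{lemma}

\begin{proof}
For such a solution, $\iint|f(z_*)|\,b\,d\om\,dw\lesssim\<z\>$, where the
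constants now depend on the Gaussian bound. Let $g$ be the difference of two
solutions, and $Y=\|g\|_{L^1}$. The pre-post collisional change of variables
gives $Y'\lesssim a(s)\int|g|\<z\>\,dz$. Cutting this integral at
$|z|=\log(e+1/Y)$, we find
\begin{equation*}
Y'\lesssim a(s)\,Y\log(e+1/Y).
\end{equation*}
By Osgood's lemma, $Y(0)=0$ implies $Y\equiv0$. The same inequality holds
for $g=f^-=\max(-f,0)$, because
\begin{equation*}
\big(f(z_1)f(z_2)\big)^-\le f^-(z_1)|f(z_2)|+|f(z_1)|f^-(z_2).
\end{equation*}
This gives the second assertion. The last one follows from \eqref{eq:inv}
and the symmetries of $Q$.
\end{proof}

Fix $\Omega'<1$, and a compact set $\K$ of normalized Maxwellians, that is,
of parameters $(m,B)$ with $m>0$ and $\|B\|\le\Omega'$. Fix also
\begin{equation}\label{eq:lambda}
1<\lambda<\frac2{1+\Omega'}.
\end{equation}
For $M\in\K$, let $V$ be the space of Borel functions $h$ on $\R^{2d}$ such
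that $\|h\|_\si<\infty$ for some $\si<1$, and
\begin{equation}\label{eq:orth}
\int h\psi M\,dz=0\qquad\text{for all }\psi\in\I .
\end{equation}
These functions are defined everywhere, and \eqref{eq:h} will be solved for
every $z$. The map $T$ will be $h(0)\mapsto h(\pi)$. We now verify
$(H1)$--$(H3)$, uniformly for $M\in\K$.

\subsection{The collision frequency}

Let $|K_s|$ be the operator obtained from $K_s$ by changing the minus sign
into a plus sign.

\begin{lemma}\label{lem:freq}
Assumption $(H1)$ holds. Moreover, for $0<\si<\theta<1$,
\begin{gather}
\int_0^\pi\!\!\int e^{\si q(z_*)}\,d\mu\,ds\lesssim N^{1-\theta},
\label{eq:quad}\\
\int_0^\pi|K_s|e^{\si q}\,ds\le\eta(q)Ne^{\si q},\qquad
|K_s|e^{\si q}\lesssim\nu_se^{\si q}\lesssim a(s)\<z\>e^{\si q},
\label{eq:gain}
\end{gather}
where $\eta$ is bounded and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, and since $\beta>-d$, we have for $0\le\si<1$,
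\begin{equation}\label{eq:nu}
\int e^{\si q(z_*)}\,d\mu\sim a(s)e^{-(1-\si)\phi_s}\<c_s\>^\beta
\sim\nu_se^{\si\phi_s}.
\end{equation}
Let $Z=x+iv\in\C^d$, and let $H=iB$, a Hermitian matrix of norm
$\Omega=\|B\|$. Denoting by $\overline\phi$ the mean value of $\phi_s$ in
$s$, we compute
\begin{equation*}
q=\frac12\big\<(1+H)Z,Z\big\>,\qquad
\overline\phi=\frac14\big\<(1-H^2)Z,Z\big\> .
\end{equation*}
Since $1-H^2\le(1+\Omega)(1+H)$, we infer
\begin{equation}\label{eq:mean}
|z|^2\lesssim\overline\phi\le\frac{1+\Omega}2\,q .
\end{equation}
As $\phi_s$ is a nonnegative quadratic form in $(\cos s,\sin s)$, we can
write $\phi_s=P+A\sin^2(s-s_0)$ with $P,A\ge0$. In particular
$\phi_s\le\overline\phi$ on an interval of length $\pi/2$. Hence, by
\eqref{eq:lambda} and \eqref{eq:mean},
\begin{equation*}
N\gtrsim\<z\>^{-d}e^{-\overline\phi}\gtrsim e^{-q/\lambda}.
\end{equation*}

Next we claim that $\int_0^\pi\nu_se^{\si\phi_s}\,ds\lesssim1$ for
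$0\le\si<1$. This is clear from \eqref{eq:nu} if $\beta\le0$. If $\beta>0$,
then $a$ is bounded, $\<c_s\>^\beta\lesssim\<z\>$, and
\begin{equation*}
\int_0^\pi e^{-(1-\si)\phi_s}\,ds\lesssim
\frac{e^{-(1-\si)P}}{\sqrt{1+A}}\lesssim\frac1{\sqrt{1+P+A}}
\lesssim\frac1{\<z\>}.
\end{equation*}
The case $\si=0$ of the claim completes $(H1)$. H\"older's inequality gives
\begin{equation*}
\int_0^\pi\nu_se^{\si\phi_s}\,ds\le N^{1-\theta}
\Big(\int_0^\pi\nu_se^{\si\phi_s/\theta}\,ds\Big)^\theta
\lesssim N^{1-\theta},
\end{equation*}
which is \eqref{eq:quad}.

To prove \eqref{eq:gain}, write $c=c_s$, $c_*=c+w$ and $c_i=c+w_i$. From
$|c_1|^2+|c_2|^2=|c|^2+|c_*|^2$ we get
$|K_s|e^{\si q}=m\,a(s)e^{-\phi_s}e^{\si q}I(c)$, with
\begin{equation*}
I(c)=\iint\Big(e^{-\frac\si2|c_1|^2}+e^{-\frac\si2|c_2|^2}
+e^{-\frac\si2|c|^2}\Big)e^{-\frac{1-\si}2|c_*|^2}\,b\,d\om\,dw
\lesssim\<c\>^\beta .
\end{equation*}
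This gives the second part of \eqref{eq:gain}. Let us show that
$I(c)=o(\<c\>^\beta)$ as $|c|\to\infty$. The region $|c_*|\ge\rho$
contributes at most $Ce^{-(1-\si)\rho^2/4}\<c\>^\beta$. In the region
$|c_*|\le\rho$, if $\vartheta$ is the angle between $w$ and $\om$, then
\begin{equation*}
|c_1|\ge|w||\sin\vartheta|-\rho,\qquad|c_2|\ge|w||\cos\vartheta|-\rho,
\end{equation*}
and $|w|\ge|c|-\rho$. By dominated convergence on the sphere, this region
contributes $o(\<c\>^\beta)$ for each fixed $\rho$.

Given $\delta>0$, choose $\rho$ such that $I(c)\le\delta\<c\>^\beta$ for
$|c|\ge\rho$. At the times when $|c_s|\le\rho$, we have
$\phi_s\ge q-\rho^2/2$. Therefore
\begin{equation*}
e^{-\si q}\int_0^\pi|K_s|e^{\si q}\,ds\lesssim\delta N+C_\rho e^{-q}
\lesssim\big(\delta+C_\rho e^{-(1-1/\lambda)q}\big)N .
\end{equation*}
Since $\lambda>1$, the lemma follows.
\end{proof}

\subsection{The solution over one period}

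Set
\begin{equation*}
E(s,s',z)=\exp\Big(-\int_{s'}^s\nu_\tau(z)\,d\tau\Big),\qquad
DG(s)=\int_0^sE(s,s',\cdot)\,G(s')\,ds' .
\end{equation*}
Equation \eqref{eq:h} with data $h_0$ reads
\begin{equation}\label{eq:duhamel}
h=E(\cdot,0,\cdot)h_0+DKh+D\Gamma(h,h).
\end{equation}

\begin{lemma}\label{lem:period}
Let $0<\si<1$. If $\|h_0\|_\si$ is small enough, then \eqref{eq:duhamel} has
a solution on $[0,\pi]$, independent of $\si$, with
$\sup_s\|h(s)\|_\si\le C_0\|h_0\|_\si$. The map $T:h_0\mapsto h(\pi)$
satisfies $(H2)$.
\end{lemma}

\begin{proof}
The mass is not small, so we first invert the linear part. Let
$A(s)=\int_0^sa$, and use the norm
$\sup_{0\le s\le\pi}e^{-\Lambda A(s)}\|h(s)\|_\si$. Choose $R$ such that
$\eta(q)N\le1/2$ for $q\ge R$. If $h$ has norm one, then \eqref{eq:gain}
gives
\begin{equation*}
e^{-\si q}|DKh(s)|\le
\begin{cases}
\frac12e^{\Lambda A(s)}&\text{if }q\ge R,\\[2pt]
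C_R\int_0^sa\,e^{\Lambda A}\,ds'\le C_R\Lambda^{-1}e^{\Lambda A(s)}
&\text{if }q\le R.
\end{cases}
\end{equation*}
For large $\Lambda$, the operator $DK$ has norm at most $1/2$, and $1-DK$ is
inverted by its Neumann series. By \eqref{eq:inv} and \eqref{eq:quad},
\begin{equation}\label{eq:Gamma}
\int_0^\pi|\Gamma_s(g,h)|\,ds\lesssim N^{1-\theta}e^{\si q}
\sup_s\|g(s)\|_\si\,\sup_s\|h(s)\|_\si .
\end{equation}
Hence for small data, the Picard iteration for
\begin{equation*}
h=(1-DK)^{-1}\big(E(\cdot,0,\cdot)h_0+D\Gamma(h,h)\big),
\end{equation*}
started at $0$, converges. Neither the series nor the iteration depends on
$\si$. The function $M(1+h)$ solves \eqref{eq:lens} with a Gaussian bound,
so \eqref{eq:orth} is preserved. Finally, \eqref{eq:duhamel} at $s=\pi$,
\eqref{eq:gain} and \eqref{eq:Gamma} give $(H2)$.
\end{proof}

\subsection{Ancient solutions of the linearized equation}

We obtain $(H3)$ from a compactness lemma and a Liouville theorem. In the
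next statement, objects and norms carrying the index $j$ are those
associated to $M_j$.

\begin{lemma}\label{lem:compact}
Let $0<\si<1$, $M_j\to M$ in $\K$, and $n_j\to\infty$. Let $u_j$ solve
\begin{equation*}
\d_su_j+\nu^j_su_j=K^j_su_j+G_j\quad\text{on }[-n_j\pi,0],
\end{equation*}
with $|u_j|\le e^{\si q_j}$ and
$\big\|\int_{-n_j\pi}^0|G_j|\,ds\big\|_{\si,j}\to0$. Then a subsequence
converges, locally uniformly on $(-\infty,0]\times\R^{2d}$, to a continuous
solution of
\begin{equation}\label{eq:lin}
\d_su+\nu_su=K_su .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $z$, \eqref{eq:gain} gives
$|u_j(s,z)-u_j(s',z)|\lesssim|\int_{s'}^sa|+o(1)$. By a diagonal extraction,
we may thus assume that $g_j(s)=e^{-\si q_j}u_j(s)$ converges weakly-$*$ in
$L^\infty(\R^{2d})$ for every $s\le0$. For bounded $z$, we also have
$E_j(s,s',z)\lesssim e^{-c(s-s')}$ for some $c>0$, by $(H1)$. Therefore,
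locally uniformly in $(s,z)$,
\begin{equation}\label{eq:past}
u_j(s,z)=\int_{-n_j\pi}^sE_j(s,s',z)\,K^j_{s'}u_j(s',z)\,ds'+o(1).
\end{equation}

The maps sending $(w,\om)$ to $w$, $w_1$ and $w_2$ are submersions outside a
null set, so they send integrable densities to integrable densities.
Applying this to the densities $e^{\si q(z_i)}M(z_*)b$, $i\in\{*,1,2\}$, we
can write
\begin{equation*}
K^j_su_j=a(s)k_j,\qquad
k_j(s,z)=\int_{\R^d}\varkappa(M_j,s,z;w)\,g_j(s,z+e_sw)\,dw .
\end{equation*}
These densities are at most $e^{\si q(z)+\si q(z_*)}M(z_*)b$. By dominated
convergence, $\varkappa$ is a continuous function of $(M,s,z)$ with values
in $L^1(\R^d)$. In particular $k_j$ is bounded for bounded $z$, uniformly in
$j$ and $s$.

We claim that $k_j(s_1,z^j)$ converges whenever $s_1\le0$ is fixed and
$z^j\to z$. Since $|g_j|\le1$, it suffices to prove that
$\int\chi(w)g_j(s_1,\zeta_j)\,dw$ converges for $\chi\in C_c(\R^d)$, where
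$\zeta_j=z^j+e_{s_1}w$. By \eqref{eq:past}, this integral equals, up to
$o(1)$,
\begin{equation*}
\int_{-n_j\pi}^{s_1}a(s_2)\iint\Phi_j(s_2,w,w')\,
g_j\big(s_2,z^j+e_{s_1}w+e_{s_2}w'\big)\,dw\,dw'\,ds_2,
\end{equation*}
with
\begin{equation*}
\Phi_j=\chi(w)\,e^{-\si q_j(\zeta_j)}E_j(s_1,s_2,\zeta_j)\,
\varkappa(M_j,s_2,\zeta_j;w').
\end{equation*}
For fixed $s_2$, $\Phi_j$ converges in $L^1(dw\,dw')$, and its norm is
$\lesssim e^{-c(s_1-s_2)}$. If $s_1-s_2\notin\pi\Z$, then
$(w,w')\mapsto e_{s_1}w+e_{s_2}w'$ is an isomorphism of $\R^{2d}$. Since
translations are continuous in $L^1$, the inner integral is then the pairing
of $g_j(s_2)$ with a sequence converging in $L^1(\R^{2d})$, so it converges.
The claim follows by dominated convergence in $s_2$.

Going back to \eqref{eq:past}, we see that $u_j(s^j,z^j)$ converges whenever
$(s^j,z^j)$ does. This means that $u_j$ converges locally uniformly to a
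continuous function. We pass to the limit in the integrated equation by
dominated convergence.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $u$ be a continuous solution of \eqref{eq:lin} for $s\le0$, with
$|u|\le e^{\si q}$ for some $\si\in(0,1)$. If $u(s)$ satisfies
\eqref{eq:orth} for all $s$, then $u=0$.
\end{lemma}

\begin{proof}
We first improve the weight. Since $N>0$, we have
$u(s)=\int_{-\infty}^sE(s,s',\cdot)K_{s'}u(s')\,ds'$. For $\tau\in(0,1)$, we
cut the integral into periods, and use \eqref{eq:gain} with the exponent
$\tau$:
\begin{equation*}
\int_{-\infty}^sE(s,s',\cdot)\,|K_{s'}|e^{\tau q}\,ds'
\le\frac{\eta(q)N}{1-e^{-N}}\,e^{\tau q}.
\end{equation*}
Choose $R$ such that this is at most $\frac12e^{\tau q}$ on $\{q\ge R\}$,
both for $\tau=\si$ and for $\tau=1/4$. On $\{q\le R\}$ we have
$|u|\le e^R$. By induction, $|u|\le e^Re^{q/4}+2^{-k}e^{\si q}$ for all $k$.
Hence $|u|\le e^Re^{q/4}$.

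Consequently $Y(s)=\int u^2M\,dz$ is bounded, and the symmetries of $Q$ give
\begin{equation}\label{eq:diss}
Y'(s)=-\frac12\iint\big(u(z_1)+u(z_2)-u(z)-u(z_*)\big)^2\,d\mu\,M(z)\,dz,
\end{equation}
all the integrals involved being absolutely convergent. Let
$Y_\infty=\sup Y=\lim_{s\to-\infty}Y(s)$. By Lemma~\ref{lem:compact}, a
subsequence of $u(\cdot-n\pi)$ converges locally uniformly to a continuous
solution $U$ of \eqref{eq:lin}. By dominated convergence, $U(s)$ satisfies
\eqref{eq:orth}, and $\int U^2M\,dz=Y_\infty$ for all $s$. Apply
\eqref{eq:diss} to $U$. Since $a$ and $b$ are positive almost everywhere and
$U$ is continuous, we get
\begin{equation}\label{eq:rect}
U(z+e_sw_1)+U(z+e_sw_2)=U(z)+U(z+e_sw_1+e_sw_2)
\end{equation}
at each time $s\le0$, for all $z$ and all $w_1\perp w_2$. Then $\d_sU=0$ by
\eqref{eq:lin}, so a single function $U(z)$ satisfies \eqref{eq:rect} for
all $s$.

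We recall why this forces $U\in\I$, a classical fact. By mollification, we
may assume $U$ smooth. By \eqref{eq:rect}, the Hessian of $U$ restricted to
$e_s\R^d$ is a multiple of the identity, for every $s$. Thus there are
functions $\alpha_1,\alpha_2,\alpha_3$ such that
\begin{equation*}
\d_{x_i}\d_{x_j}U=\alpha_1\delta_{ij},\quad
\big(\d_{x_i}\d_{v_j}+\d_{x_j}\d_{v_i}\big)U=\alpha_2\delta_{ij},\quad
\d_{v_i}\d_{v_j}U=\alpha_3\delta_{ij}.
\end{equation*}
Given $k$, pick $i\ne k$. Then
\begin{equation*}
\d_{x_k}\alpha_1=\d_{x_i}\big(\d_{x_i}\d_{x_k}U\big)=0,\qquad
\d_{v_k}\alpha_1=\d_{x_i}\big(\d_{x_i}\d_{v_k}U\big)
=-\d_{v_i}\big(\d_{x_i}\d_{x_k}U\big)=0 .
\end{equation*}
So $\alpha_1$ is constant, and by symmetry so is $\alpha_3$. Every third
derivative contains two derivatives in $x$ or two in $v$, hence vanishes.
Thus $U$ is a quadratic polynomial, and the three relations say that
$U\in\I$.

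Taking $\psi=U$ in \eqref{eq:orth} gives $Y_\infty=0$, hence $u=0$.
\end{proof}

We can now prove $(H3)$, uniformly on $\K$. Suppose that it fails for some
$\si$, $\delta$ and $R$. Then for each large $j$, there are $M_j\in\K$ and
$h^j$ in the corresponding space $V$, such that
\begin{equation*}
0<\eps_j:=\max_{0\le i<j}\|T^ih^j\|_\si\le j^{-2},\qquad
\sup_{q_j\le R}|T^jh^j|>\delta\eps_j .
\end{equation*}
We may assume that $M_j\to M$. Let $h^j(s)$ be the solution on $[0,j\pi]$
given by Lemma~\ref{lem:period}, and set $u_j(s)=h^j(s+j\pi)/(C_0\eps_j)$.
By \eqref{eq:Gamma}, the source term in the equation for $u_j$ satisfies
$\|\int|G_j|\,ds\|_{\si,j}\lesssim j\eps_j\to0$. By Lemma~\ref{lem:compact},
a subsequence converges locally uniformly. The limit satisfies
\eqref{eq:orth} by dominated convergence, so it vanishes by
Lemma~\ref{lem:liouville}. This contradicts
$\sup_{q_j\le R}|u_j(0)|>\delta/C_0$.

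\subsection{Convergence of the iterates}
\label{sec:conv}

We prove Theorem~\ref{theo:main}. The invariance of \eqref{eq:B} under
translations, Galilean boosts and dilations shows that $S$ commutes with the
maps sending $f$ to
\begin{equation*}
f(x+x_0,v+v_0),\qquad f(x-t_0v,v),\qquad
\ell_1\ell_2^{\,d+\beta-1}f(\ell_1x,\ell_2v)\quad(\ell_1,\ell_2>0).
\end{equation*}
These changes of variables preserve $\I$ and $\Omega$. By completing the
square, they bring any global Maxwellian to normalized form, with parameters
depending continuously on it. So we may assume that $M$ is normalized. We
may also assume $r>1$.

Choose $\Omega'\in(\Omega(M),1)$ and $\lambda$ with
$r<\lambda<2/(1+\Omega')$. Let $\K$ be a compact neighborhood of $M$ among
normalized Maxwellians, on which $\|B\|\le\Omega'$. Take $\si_0$ as in
Lemma~\ref{lem:abstract}, and $\gamma=1-\si_0/2$.

The map sending $\psi\in\I$ to the moments of $Me^\psi$ is smooth near $0$.
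Its differential at $0$ is a Gram matrix in $L^2(M\,dz)$, hence invertible.
The moments of $f$ differ from those of $M$ by $O(\eps)$. By the inverse
function theorem, $M_f=Me^\psi$ exists, and $|\psi(z)|\lesssim\eps\<z\>^2$.
For small $\eps$, it follows that
\begin{equation*}
\Big|\frac f{M_f}-1\Big|\le\big(\eps M^{-\si_0/2}+|\psi|\big)e^{|\psi|}
\lesssim\eps M_f^{-\si_0}.
\end{equation*}
After a symmetry close to the identity, we have $M_f\in\K$, and we use $M_f$
as the reference Maxwellian. Then $h=f/M_f-1$, modified on a null set,
belongs to $V$ and satisfies $\|h\|_{\si_0}\lesssim\eps$.
Lemma~\ref{lem:abstract} applies, and $S^nf=M_f(1+T^nh)$. The second
estimate in \eqref{eq:decay} gives
\begin{equation*}
|S^nf-M_f|\lesssim\eps(1+n)^{-r}M_f^{1-\si_2}.
\end{equation*}
Nonnegativity follows from Lemma~\ref{lem:unique}. This proves
Theorem~\ref{theo:main}.

\subsection{Optimality of the rate}
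\label{sec:lower}

We prove Theorem~\ref{theo:lower}, keeping the normalized Maxwellian $M_f$
as reference. Write $\Omega=\Omega(M_f)$ and $\lambda_*=2/(1+\Omega)$. Since
the solution is nonnegative, we may drop the gain term in \eqref{eq:lens}.
By Lemma~\ref{lem:period}, the first estimate in \eqref{eq:decay}, and
\eqref{eq:quad} with $\si=\si_1$ and $\theta=1/4$, the total loss rate
satisfies
\begin{equation*}
\int_0^{n\pi}\!\!\int\big(1+h(s,z_*)\big)\,d\mu\,ds
\le nN+C\eps\,(nN)^{3/4}.
\end{equation*}
Therefore, almost everywhere,
\begin{equation}\label{eq:survive}
S^nf\ge f\exp\big(-nN-C\eps(nN)^{3/4}\big).
\end{equation}

There is $z_0=(x_0,v_0)\ne0$ such that $\phi_s(z_0)=q(z_0)/\lambda_*$ for
all $s$. If $B=0$, take $x_0\perp v_0$ with $|x_0|=|v_0|$. Otherwise, let
$Z=x_0+iv_0$ be an eigenvector of $H=iB$ for the eigenvalue $-\Omega$, so
that the last inequality in \eqref{eq:mean} is an equality. The bilinear
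identity $Z\cdot BZ=0$ gives $Z\cdot Z=0$, that is, $x_0\perp v_0$ and
$|x_0|=|v_0|$. Hence $\phi_s(z_0)=\frac12(1-\Omega^2)|y|^2$ does not depend
on $s$.

Let $\lambda_*<r''<r'$. Define $\rho>0$ by $\rho^2q(z_0)=r''\log n$, and let
${\mathcal B}_n$ be the unit ball centered at $\rho z_0$. On
${\mathcal B}_n$, uniformly in $s$,
\begin{equation*}
q=\big(r''+o(1)\big)\log n,\qquad
\phi_s=\Big(\frac{r''}{\lambda_*}+o(1)\Big)\log n .
\end{equation*}
By \eqref{eq:nu}, $nN\to0$ uniformly on ${\mathcal B}_n$. From
\eqref{eq:survive}, we get for large $n$,
\begin{equation}\label{eq:ball}
S^nf\ge\Big(1+\frac\alpha2\Big)M_f\ \text{ on }{\mathcal B}_n,\qquad
\int_{{\mathcal B}_n}M_f\,dz=n^{-r''+o(1)}.
\end{equation}
This proves the lower bound.

Finally, the Gram matrix of $\I$ in $L^2({\mathbf 1}_{|z|\le1}M\,dz)$ is
invertible. So there is $\psi\in\I$ such that
$g=1+{\mathbf 1}_{|z|\le1}\psi$ is orthogonal to $\I$ in $L^2(M\,dz)$. For
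small $\alpha>0$, the function $f=M(1+\alpha g)$ has the properties required
in the last assertion of Theorem~\ref{theo:lower}.

\section{Consequences and complements}
\label{sec:consequences}

\subsection{Convergence of the entropy}

Let ${\mathcal H}(f)=\int f\log f\,dz$. By \cite{BGGL}, this quantity need
not tend to its minimal value ${\mathcal H}(M_f)$ along a solution of
\eqref{eq:B}. It does along the orbits of $S$.

\begin{proposition}
If $f\ge0$ is as in Theorem~\ref{theo:main}, then
\begin{equation*}
0\le{\mathcal H}(S^nf)-{\mathcal H}(M_f)\lesssim\eps(1+n)^{-r}.
\end{equation*}
Under the assumptions of Theorem~\ref{theo:lower}, this difference is at
least $n^{-r'}$ for large $n$.
\end{proposition}

\begin{proof}
Since $\log M_f\in\I$, the difference equals $\int\Psi(h_n)M_f\,dz$, with
$\Psi(h)=(1+h)\log(1+h)-h$. For $h\ge-1$, we have
$0\le\Psi(h)\le|h|\log(e+|h|)$, and the upper bound follows from
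\eqref{eq:decay}. The lower bound follows from \eqref{eq:ball}.
\end{proof}

In particular, no inequality of the form
\begin{equation*}
{\mathcal H}(g)-{\mathcal H}(Sg)\ge
c\,\big({\mathcal H}(g)-{\mathcal H}(M_g)\big),\qquad c>0,
\end{equation*}
can hold along the orbits of Theorem~\ref{theo:lower}.

\subsection{Invariants of the scattering operator}

Theorem~\ref{theo:main} shows that near a global Maxwellian, $S$ has no
continuous invariant besides the classical ones.

\begin{proposition}
Let $J$ be continuous on $L^1(\R^{2d})$, with $J(Sg)=J(g)$ whenever $Sg$ is
defined. For $f$ as in Theorem~\ref{theo:main}, $J(f)$ depends only on the
moments $\int f\psi\,dz$, $\psi\in\I$.
\end{proposition}

Indeed, $J(f)=J(S^nf)\to J(M_f)$.

\subsection{On the loss of weight}
\label{sec:norm}

The space $M L^\infty$ of \cite{BGGL} cannot be used to iterate $S$. Let
$M'=Me^{\delta|z|^2}$ with $\delta>0$ small. As in \S\ref{sec:lower}, there
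is $\psi\in\I$, of size $O(\delta)$, such that
$f=M(1+{\mathbf 1}_{|z|\le1}\psi)$ has the moments of $M'$. Thus $f$ is a
small, compactly supported perturbation of $M$. By Theorem~\ref{theo:main},
$S^nf\to M'$ uniformly. Since $M'/M$ is unbounded,
\begin{equation*}
\|S^nf/M\|_{L^\infty}\to\infty\quad\text{as }n\to\infty .
\end{equation*}
Even when $M_f=M$, \eqref{eq:ball} shows that $S^nf/M$ need not tend to $1$
in $L^\infty$.

\subsection{On large data}

Away from the global Maxwellians, we do not know whether the iterates obey a
uniform Gaussian bound. When they do, they converge, by the argument used in
\cite{Arkeryd,Lions} for a confined gas. This applies in particular to every
nonzero nonnegative orbit which stays in the ball considered in \cite{BGGL}.

\begin{proposition}\label{prop:large}
Let $f\ne0$ solve \eqref{eq:lens} for $s\ge0$, with
$0\le f(s,z)\le Ce^{-\kappa|z|^2}$. Then $S^nf(0)\to M_{f(0)}$ in
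$L^1(\R^{2d})$.
\end{proposition}

\begin{proof}
We use two known facts. Write $Q(F,F)=Q^+(F,F)-F\nu[F]$.

First, let $F_n\ge0$ be solutions of \eqref{eq:B} on a bounded time
interval, with bounded mass, second moments, entropy and entropy
dissipation, and let $F_n\rightharpoonup F$ weakly in $L^1$. Then
$\nu[F_n]\to\nu[F]$ (\cite{DL}) and $Q^+(F_n,F_n)\to Q^+(F,F)$
(\cite{Lions}), locally in measure. Second, a nonzero nonnegative solution
of the free transport equation, with finite mass and $Q(F,F)=0$, has a
global Maxwellian as its profile (\cite{Levermore},
\cite[Theorem~A]{BGGL}).

Let $X=f(z_1)f(z_2)$ and $Y=f(z)f(z_*)$. The $H$ theorem bounds the integral
of $ab\,(X-Y)\log(X/Y)$ over all variables and all $s\ge0$. To justify it,
test \eqref{eq:lens} against $\log(f+\delta e^{-|z|^2})$ on a bounded time
interval. Replacing $f$ by $f+\delta e^{-|z|^2}$ in $X-Y$ creates an error
$O(\delta|\log\delta|)$, and Fatou's lemma applies as $\delta\to0$. Since
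$(X-Y)\log(X/Y)\ge4(\sqrt X-\sqrt Y)^2$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:slow}
\int_{n\pi}^{(n+1)\pi}\|\d_sf\|_{L^1}\,ds\to0\quad\text{as }n\to\infty.
\end{equation}

Let $F_n$ be the solution of \eqref{eq:B} corresponding to
$n\pi<s<(n+1)\pi$, restricted to $|t|<1$. Take any subsequence along which
$f(n\pi)$ has a weak limit $g$ in $L^1$. By \eqref{eq:slow},
$F_n\rightharpoonup F=g(x-tv,v)$, and $Q(F_n,F_n)\to0$ in $L^1$. The gain
and loss terms are uniformly bounded, so the first fact gives $Q(F,F)=0$. By
the second fact and the conservation of moments, $g=M_{f(0)}$. Moreover,
$F_n\nu[F_n]\to Q^+(F,F)=F\nu[F]$ locally in measure, and $\nu[F]>0$. Hence
$F_n\to F$ locally in measure, and then in $L^1$ by the Gaussian bound.
Using \eqref{eq:slow} again, $f(n\pi)\to M_{f(0)}$ in $L^1$. The limit does
not depend on the subsequence, which completes the proof.
\end{proof}

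\end{document}
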